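\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\kb}{\bar{k}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\covol}{\vol(\Gamma\backslash\GG)}

\begin{document}

\title[Hyperbolic lattice-point counting over function fields]{The hyperbolic lattice point problem\\ in conjugacy classes over function fields}
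\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{lattice points, conjugacy classes, function fields, square-root cancellation}
\subjclass[2020]{Primary 11F72, 11T55; Secondary 11P21, 14F20}

\begin{abstract}
Chatzakos and Petridis conjectured that the error term of the hyperbolic lattice point problem in conjugacy classes is $O(X^{1/2+\epsilon})$ at every centre. We prove the analogue of this conjecture over $\mathbb{F}_q[t]$, for all cocompact or cofinite congruence groups, when the characteristic is large in terms of $\epsilon$. We do the same for the classical problem, at every pair of points. In both problems we obtain square-root cancellation in every short interval. For $\SL_2(\mathbb{F}_q[t])$ we give applications to quadratic forms.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\Gamma$ be a cofinite Fuchsian group and put $u(z,w)=|z-w|^2/(4\Im z\,\Im w)$. In the classical hyperbolic lattice point problem one counts the $\gamma\in\Gamma$ with $u(z,\gamma w)\le X$. Selberg \cite{selberg} found the main term and bounded the error by $O(X^{2/3})$. The error is expected to be $O(X^{1/2+\epsilon})$, see \cite{phirud}.

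Huber \cite{hub,huber} replaced the group by a hyperbolic conjugacy class $\cH$, and counted the $\gamma\in\cH$ with $u(z,\gamma z)\le x$. Here the natural parameter $X$ is a constant multiple of $x^{1/2}$, and Good \cite{good} proved the error bound $O(X^{2/3})$. Chatzakos and Petridis \cite{cp} gave a simpler proof, showed that the root mean square of the error is $O(X^{1/2}\log X)$, and conjectured the bound $O(X^{1/2+\epsilon})$ for every $z$.

Both conjectures are now known for almost every centre, by work of Chatzakos and Dimakis \cite{cd} and of Voskou \cite{voskou}. Their method does not apply to any given centre. For given points, the only improvement on $X^{2/3}$ that we have found in the literature is a logarithmic saving for certain pairs of Heegner points \cite{cclr}.

In this paper we prove the analogues of both conjectures over $\mathbb{F}_q[t]$, at all points, in large characteristic. Let $k=\mathbb{F}_q$ have odd characteristic $p$. Put
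$$A=k[t],\qquad \varpi=1/t,\qquad K_\infty=k((\varpi)),\qquad \cO=k[[\varpi]],\qquad |x|=q^{\deg x}.$$
Fix a non-square $\nu\in k$ and let $\omega=\sqrt{\nu}$. The hyperbolic plane is
$$\HH=\{z=x+\omega y:\ x,y\in K_\infty,\ y\neq0\}.$$
With $\bar z=x-\omega y$ and $\Im z=y$, the point-pair invariant is the same cross-ratio as in the real case:
$$u(z,w)=-\frac{(z-w)(\bar z-\bar w)}{(z-\bar z)(w-\bar w)}\in K_\infty .$$
The group $\GG=\SL_2(K_\infty)$ acts on $\HH$ and preserves $u$. We normalize its Haar measure by $\vol \SL_2(\cO)=1$.

Let $\mathbf{B}$ be a quaternion algebra over $k(t)$ with a fixed isomorphism $\mathbf{B}\otimes K_\infty\cong M_2(K_\infty)$, and let $\mathfrak{O}\subset\mathbf{B}$ be an $A$-order. A \emph{congruence group} is a subgroup $\Gamma$ of $\mathfrak{O}\cap\GG$ that contains $(1+\mathfrak{n}\mathfrak{O})\cap\GG$ for some nonzero $\mathfrak{n}\in A$. It is cofinite, and it is cocompact if $\mathbf{B}$ is a division algebra.

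Let $\cH$ be the conjugacy class of $\gamma_0\in\Gamma$, where $\gamma_0$ is hyperbolic, i.e.\ $|\tr\gamma_0|>1$. The centralizer $Z$ of $\gamma_0$ in $\Gamma$ is the product of a finite group of order $\tau$ and an infinite cyclic group $\langle\gamma_1\rangle$. The number $\mu=2\deg\tr\gamma_1$ is the length of the primitive closed geodesic. For $I\subset K_\infty$ define
$$N(\cH,I;z)=\#\{\gamma\in\cH: u(z,\gamma z)\in I\},$$
$$M(\cH,I;z)=\frac{\vol\{g\in\GG/Z: u(z,g\gamma_0g^{-1}z)\in I\}}{\covol},$$
and $E(\cH,I;z)=N(\cH,I;z)-M(\cH,I;z)$.

To imitate the condition $u\le x$, choose any ordering of $k$ in which $0$ comes first. Order $K_\infty$ lexicographically, as one orders real numbers by their digits, and let $[0,x]$ be the set of elements not exceeding $x$. Put
\begin{equation}\label{Xtheta}
X=\frac{|x|^{1/2}}{|\tr\gamma_0|},\qquad \theta=\frac1{2p}+\frac{\log256}{\log q}.
\end{equation}
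Then $M(\cH,[0,x];z)\asymp X$ for large $X$. Note that $\theta\to0$ as $p\to\infty$. In all our estimates $q$ is fixed and $X\to\infty$.

\begin{theorem}\label{theorem1}
Let $\Gamma$ be a cocompact or cofinite congruence group and $\cH$ a hyperbolic conjugacy class of $\Gamma$. For every $z\in\HH$,
$$E(\cH,[0,x];z)=O(X^{1/2+\theta}).$$
\end{theorem}

We deduce this from a stronger result on the short intervals
$$I(x,T)=\{y\in K_\infty: |y-x|\le|x|/T\},\qquad T\in\{q,q^2,q^3,\dots\},$$
which play the part of thin annuli.

\begin{theorem}\label{theorem2}
Let $\Gamma$, $\cH$, $z$ be as above, let $X$ be large and $q\le T\le X$. If $-\nu x$ is a square in $K_\infty$, then
$$N(\cH,I(x,T);z)=\frac{\mu}{\tau\covol}\,\frac XT+O\Big(\Big(\frac XT\Big)^{1/2}X^{\theta}\Big),$$
and the main term equals $M(\cH,I(x,T);z)$. Otherwise $N$ and $M$ both vanish.
\end{theorem}

Thus the asymptotic formula holds as soon as the expected number of elements exceeds $X^{2\theta+\epsilon}$. For the classical problem put $H(I;z,w)=\#\{\gamma\in\Gamma:u(z,\gamma w)\in I\}$.

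\begin{theorem}\label{theorem3}
Let $\Gamma$ be a cocompact or cofinite congruence group and $z,w\in\HH$. Let $X=|x|$ be large and $q\le T\le X$. If $\deg(x\,\Im z\,\Im w)$ is even, then
$$H(I(x,T);z,w)=\frac{q+1}{(q-1)\covol}\,\frac XT+O\Big(\Big(\frac XT\Big)^{1/2}X^{\theta}\Big).$$
Otherwise $H(I(x,T);z,w)=0$. Moreover,
$$H([0,x];z,w)=\frac{\vol\{g\in\GG:u(z,gw)\in[0,x]\}}{\covol}+O(X^{1/2+\theta}).$$
\end{theorem}

The implied constants depend on $q$, $\Gamma$, $\cH$ and the points. They are uniform for points in a compact set.

In section \ref{sectors} we divide $\GG$ into sectors and compute the main terms. In sections \ref{local} and \ref{cohomology} we prove a geometric theorem on polynomial matrices of given determinant. The three theorems follow in section \ref{proofs}, and section \ref{applications} contains arithmetic consequences.

\begin{remark}
We do not prove the conjectures for Fuchsian groups, and our method gives no information about them. It also needs $q$ to be large. The exponent $1/2+\theta$ is below $2/3$ whenever $p\ge5$ and $q>2^{120}$.
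\end{remark}

\begin{remark}
If one records only $|u|$, one is counting by distance in the Bruhat--Tits tree. Such problems are treated in great generality by Broise-Alamichel, Parkkonen and Paulin \cite{bpp}. They correspond to bounded $T$, where Drinfeld's theorem \cite{drinfeld} suffices. The difficulty of the real problem appears only when $T$ grows. There the spectral expansion bounds the error for a smoothed annulus of relative width $1/T$ by $(XT)^{1/2}$, and this exceeds the main term when $T>X^{1/3}$.
\end{remark}

\begin{remark}
The closest earlier work is Sawin's theorem \cite{sawin} on divisor sums in short intervals, which has an exponent of the same shape as $\theta$. It builds on Hast--Matei \cite{hm} and on the method of Hooley and Katz \cite{hooley}. From \cite{sawin} we take the general strategy, the use of roots as coordinates, and the use of Katz's bound for Betti numbers. Lemma \ref{badlocus} is in the spirit of Sawin's argument with the logarithmic derivative. These papers need a small singular locus, which we do not have. We replace it by a local product structure, proved by a finite determinacy argument of the kind familiar in singularity theory. Our degeneration is closely related to the Drinfeld--Lafforgue--Vinberg degeneration studied by Schieder \cite{schieder}, whose results we do not use.
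\end{remark}

\section{Sectors and their volumes}\label{sectors}

\subsection{Plan of proof and comparison with the real problem}

The table lists the corresponding objects in the two settings.

\medskip
\begin{center}
\begin{tabular}{|c|c|}
\hline
Real problem & Over function fields\\ \hline
$\mathbb{Z}$, $\mathbb{R}$, $\mathbb{C}$ & $A$, $K_\infty$, $K_\infty(\omega)$\\ \hline
annulus of relative width $1/T$ & $\log_qT$ leading coefficients of $u$\\ \hline
small eigenvalues & none\\ \hline
pre-trace formula & Grothendieck--Lefschetz formula\\ \hline
\end{tabular}
\end{center}
\medskip

In a sector of $\GG$, the elements to be counted are the $k$-points of a fibre of a morphism to $\Aff^m$, where $T=q^{m+1}$. We show that the cohomology of the fibres, above roughly the middle degree, does not depend on the fibre. All fibres then have nearly the same number of points, and it remains only to count the whole sector.

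Over $\kb$ the algebra $\mathbf{B}$ splits, and a point of $\HH$ becomes indistinguishable from a geodesic. So all cases reduce to one equation $a_1a_2-a_3a_4=\delta$ in monic polynomials, with a congruence condition. The fibres have a common boundary at infinity. They are very singular there, but outside a small set the singularities do not depend on the fibre.

\subsection{The point-pair invariant as a quadratic form}

For $z=x+\omega y$ put
$$g_z=\begin{pmatrix}y&x\\0&1\end{pmatrix},\qquad J_z=g_z\begin{pmatrix}0&\nu\\1&0\end{pmatrix}g_z^{-1}=\frac1y\begin{pmatrix}x&-z\bar z\\1&-x\end{pmatrix}.$$
The matrix $J_z$ has eigenvalues $\omega$ and $-\omega$ on the vectors $(z,1)$ and $(\bar z,1)$, so $J_{gz}=gJ_zg^{-1}$. Direct computation gives, for $g\in\GG$,
\begin{align}
\tr(J_zJ_w)&=\nu\,(4u(z,w)+2),\label{upoints}\\
4u(z,gz)&=(\tr g)^2-4-\nu^{-1}\big(\tr(J_zg)\big)^2.\label{uclass}
\end{align}
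Both problems therefore concern a function
$$P(g)=\tr(J_1gJ_2g^{-1}),\qquad J_l=\lambda_lg_lC_lg_l^{-1}\quad(l=1,2),$$
where $\lambda_l\in K_\infty^\times$, $g_l\in\GL_2(K_\infty)$, and $C_l\in\GL_2(k)$ has trace zero. We fix such data. Put $n_l=q-1$ if $C_l$ is diagonalizable over $k$, and $n_l=q+1$ otherwise.

Let $y^*$ be the adjugate of a matrix $y$, let $\|y\|$ be the largest absolute value of its entries, and put $Q_0(y)=\tr(C_1yC_2y^*)$. For $g\in\GG$ write $g_1^{-1}gg_2=t^ny$ with $\|y\|=1$. Then
\begin{equation}\label{PQ}
\det y=\varepsilon_n:=\varpi^{2n}\frac{\det g_2}{\det g_1},\qquad P(g)=\frac{\lambda_1\lambda_2}{\varepsilon_n}\,Q_0(y).
\end{equation}
If $|P(g)|>|\lambda_1\lambda_2|$, then $|\varepsilon_n|<1$ and $y$ has rank one modulo $\varpi$.

We call a rank one matrix $\xi\in M_2(k)$ \emph{admissible} if $Q_0(\xi)\ne0$. For such $\xi$ and $|\varepsilon_n|<1$ define the \emph{sector}
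$$\mathcal{S}(n,\xi)=\{g\in\GG:\ g_1^{-1}gg_2\in t^n(\xi+\varpi M_2(\cO))\}.$$
Let $\Omega$ be the union of all the sectors.

\subsection{Volumes and the spectral estimate}

We give $\cO$ measure $1$, so that $I(x,T)$ has measure $|x|/T$.

\begin{lemma}\label{volumes}
a) The function $P$ carries the Haar measure on $\mathcal{S}(n,\xi)$ to the measure of constant density $(q^2-1)^{-1}|\lambda_1\lambda_2|^{-1}$ on $I(\lambda_1\lambda_2Q_0(\xi)/\varepsilon_n,q)$.

b) Let $|x|>|\lambda_1\lambda_2|$. If $\deg(x\lambda_1\lambda_2\det g_1\det g_2)$ is even, then
$$\vol\{g\in\Omega:P(g)\in I(x,T)\}=\frac{n_1n_2}{(q^2-1)|\lambda_1\lambda_2|}\,\frac{|x|}{T}.$$
Otherwise this set is empty.
\end{lemma}

\begin{proof}
a) The Haar measure is $(1-q^{-2})^{-1}$ times the measure $dg/d(\det)$ on the quadric $\det=1$. The map $g\mapsto y$ multiplies the latter by $|\varepsilon_n|$.

The differentials of $\det$ and $Q_0$ at $\xi$ are linearly independent over $k$. Indeed, the first is nonzero and vanishes on $\xi$, while the second takes the value $2Q_0(\xi)$ on $\xi$. By Hensel's lemma, $\det$ and $Q_0$ belong to a measure-preserving coordinate system on $\xi+\varpi M_2(\cO)$. So on the fibre $\det y=\varepsilon_n$ the values of $Q_0$ have density $q^{-2}$ on $Q_0(\xi)+\varpi\cO$. Now use \eqref{PQ}.

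b) By a), the degree of $x$ determines $n$, subject to the stated parity, and the leading coefficient of $x$ determines $Q_0(\xi)$. A rank one matrix has the form $\xi=v\det(v',\cdot)$, where the pair $(v,v')$ is unique up to $q-1$ rescalings, and
\begin{equation}\label{rankone}
Q_0(\xi)=-\det(v,C_1v)\det(v',C_2v').
\end{equation}
The binary form $\det(v,C_lv)$ takes each nonzero value $n_l$ times. Hence $Q_0(\xi)$ takes each nonzero value $n_1n_2$ times.
\end{proof}

Our only spectral input is that the orthogonal complement of the constants in $L^2(\Gamma\backslash\GG)$ is tempered. For cusp forms this is Drinfeld's theorem \cite{drinfeld}, combined with the Jacquet--Langlands correspondence \cite{jl} when $\mathbf{B}$ is a division algebra. The continuous spectrum is unitarily induced. By \cite{chh}, the matrix coefficients of smooth vectors in this complement are $O(\|g\|^{-1}(1+\log\|g\|))$.

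\begin{lemma}\label{wholesector}
As $n\to\infty$,
$$\#(\Gamma\cap\mathcal{S}(n,\xi))=\frac{\vol\mathcal{S}(n,\xi)}{\covol}+O(nq^n).$$
\end{lemma}

\begin{proof}
Let $K_l=\GG\cap g_l(1+\varpi M_2(\cO))g_l^{-1}$ and $\varphi_l(y)=\vol(K_l)^{-1}\sum_{\gamma\in\Gamma}1_{K_l}(\gamma y)$. The sector $\mathcal{S}$ satisfies $K_1\mathcal{S}K_2=\mathcal{S}$, so unfolding gives
$$\#(\Gamma\cap\mathcal{S})=\int_{\mathcal{S}}\int_{\Gamma\backslash\GG}\varphi_1(y)\varphi_2(yg)\,dy\,dg.$$
The inner integral is $\covol^{-1}+O(nq^{-n})$, and $\vol\mathcal{S}\ll q^{2n}$.
\end{proof}

\section{Matrices of given determinant}\label{local}

In this section and the next we work over $\kb$. We fix a prime $\ell\ne p$. Sheaves are constructible $\Ql$-sheaves, and $D^{\le a}$ denotes the bounded complexes whose cohomology sheaves vanish in degrees above $a$.

\subsection{The varieties}

Fix integers $n\ge1$ and $0\le m\le2n$, and put $h=2n-m$. Fix a nonzero polynomial $\delta$ of degree $d<2n$, and a monic polynomial $N$. Let $\mathcal{V}$ be the variety of matrices
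$$\gamma=\begin{pmatrix}a_1&a_3\\a_4&a_2\end{pmatrix},\qquad a_1a_2-a_3a_4=\delta,$$
whose entries are monic polynomials of degree $n$. Let $Q$ be any quadratic form in four variables over $\kb[[\varpi]]$ with
\begin{equation}\label{Qcondition}
Q\equiv\tfrac12(a_1a_2+a_3a_4)\pmod\varpi.
\end{equation}
Define $\Lambda=(\Lambda_1,\dots,\Lambda_m):\mathcal{V}\to\Aff^m$ by $Q(\varpi^n\gamma)=1+\sum_{j\ge1}\Lambda_j(\gamma)\varpi^j$. Regard $R=\kb[t]/(N)$ as an affine space, and let $\rho:\mathcal{V}\to R^4$ be reduction modulo $N$.

\begin{theorem}\label{geometric}
Let $\Sigma\subset R^4$ be closed, and let $\Lambda_\Sigma$ be the restriction of $\Lambda$ to $\rho^{-1}(\Sigma)$. Then $R^i\Lambda_{\Sigma!}\Ql$ is a constant sheaf on $\Aff^m$ for
$$i>h+\frac{2n}p+d+9\deg N+3.$$
\end{theorem}

To compactify, introduce roots $\alpha_1,\dots,\alpha_{4n}$ and a further variable $s$. Put
$$a_l=\prod_{(l-1)n<i\le ln}(t-\alpha_i),\qquad F=a_1a_2,\qquad G=a_3a_4,$$
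$$\delta_s=s^d\delta(t/s),\qquad N_s=s^{\deg N}N(t/s).$$
The coefficients of the equation
\begin{equation}\label{homogeneous}
F-G=s^{2n-d}\delta_s
\end{equation}
are homogeneous in $(\alpha,s)$ and define a closed subscheme $\overline{\cX}\subset\mathbb{P}^{4n}$. Its affine part $\cX=\{s\ne0\}$ is finite and flat over $\mathcal{V}$, of degree $(n!)^4$.

As a polynomial in the roots, $\Lambda_j$ has degree at most $j$. We make it homogeneous of degree $j$ using $s$. By \eqref{Qcondition} and \eqref{homogeneous}, on $\overline{\cX}$ we have
\begin{equation}\label{leading}
\Lambda_j\equiv\text{the coefficient of $t^{2n-j}$ in $F$}\pmod s.
\end{equation}
For $f\in\kb^m$ let $\overline{\cX}_f\subset\overline{\cX}$ be defined by $\Lambda_j=f_js^j$ for $1\le j\le m$, and put $\cX_f=\overline{\cX}_f\cap\cX$. The boundary $\partial=\overline{\cX}_f\cap\{s=0\}$ does not depend on $f$. The affine cone over $\partial$ is given by $F=G\in\mathcal{P}$, where
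$$\mathcal{P}=\{F:\deg(F-t^{2n})<h\}\cong\Aff^h.$$
This cone is finite over $\mathcal{P}$. Hence $\dim\cX_f\le h$.

\subsection{Good and bad points}

Put $\kappa=d+\deg N$. For $F\in\mathcal{P}$ let $S$ be the set of zeros of $tF$, and put
$$\Delta=tF'-d\cdot F=t^{d+1}(F/t^d)'.$$
If $\Delta\neq0$, put $\Delta_S=\prod_{x\in S}(t-x)^{\ord_x\Delta}$. We call $F$ \emph{good} if $\Delta\ne0$ and $\kappa+\deg\Delta_S\le h$, and \emph{bad} otherwise. This notion is invariant under scaling the roots, so it applies to points of $\partial$.

\begin{lemma}\label{badlocus}
The bad polynomials lie in a subvariety of $\mathcal{P}$ of dimension at most
$$\sigma:=2n/p+\kappa+1.$$
Hence the bad points of $\partial$ lie in a closed set $\mathcal{B}$ of dimension at most $\sigma-1$.
\end{lemma}

\begin{proof}
Write $F=\sum c_jt^j$, so that $\Delta=\sum(j-d)c_jt^j$. The locus $\Delta=0$ has dimension at most $2n/p+1$.

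Fix $e_0,\dots,e_r\ge0$ with $h-\kappa<\sum e_l\le2n$. Let $W$ be the reduced variety of tuples $(F,x_1,\dots,x_r)$ in which $F\in\mathcal{P}$, the $x_l$ are distinct nonzero roots of $F$, $\ord_{x_l}\Delta=e_l$, and $\ord_0\Delta=e_0$. Finitely many such $W$ cover the remaining bad polynomials. It suffices to bound the dimension of their tangent spaces.

Expand $F/t^d=\sum_jc_{lj}(t-x_l)^j$ for $l\ge1$. The following regular functions vanish on $W$:
$$c_j\ \ (j<e_0,\ p\nmid j-d),\qquad c_{l0},\qquad c_{lj}\ \ (j\le e_l,\ p\nmid j).$$
Consider the tangent vectors $(\dot F,\dot x_1,\dots,\dot x_r)$ that satisfy in addition
$$\dot c_j=0\ \ (j<e_0,\ p\mid j-d),\qquad \dot c_{lj}=0\ \ (1\le j\le e_l,\ p\mid j).$$
These are at most $1+\sum e_l/p\le1+2n/p$ linear conditions. For such a vector $t^{e_0}$ divides $\dot F$. Differentiating the expansion at $x_l$ gives
$$\dot F/t^d\equiv-\dot x_l\,\Delta/t^{d+1}\pmod{(t-x_l)^{e_l+1}}.$$
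So $(t-x_l)^{e_l}$ divides $\dot F$, and $\dot F$ determines $\dot x_l$. Since $\deg\dot F<h$ and $\sum e_l>h-\kappa$, these vectors form a space of dimension at most $\kappa$.
\end{proof}

\subsection{The product structure at a good point}

Fix a point $(\alpha^0,0)$ of the cone over $\partial$ whose polynomial $F_0$ is good. Let $S$ and $\Delta$ belong to $F_0$. Put
$$\mathcal{A}=\kb[[s,y_1,\dots,y_{2n}]],\qquad F=F_0+\sum_{j=1}^{2n}y_jt^{2n-j},\qquad \mathcal{D}=\prod_{x\in S}\mathcal{A}[[t-x]].$$
Let $\mathfrak{m}$ be the maximal ideal of $\mathcal{A}$ and $\mathfrak{a}=(y_1,\dots,y_m)$. For $v\in\mathfrak{m}\mathcal{D}$ consider the change of variable
\begin{equation}\label{phi}
\phi(t)=t+tN_s\delta_sv.
\end{equation}
It is an automorphism of each of the formal discs. We have $\delta_s(\phi)=w\delta_s$ with the unit
$$w=1+tN_sv\,\delta_s[\phi,t],$$
where $\delta_s[\cdot,\cdot]$ is the divided difference of $\delta_s$. The next lemma removes the parameters $y_1,\dots,y_m$ from the function $F/\delta_s$ by such a change of variable.

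\begin{lemma}\label{normalform}
There exist $v\in\mathfrak{a}\mathcal{D}$ and $F^\flat=F_0+\sum_{j>m}y_j^\flat t^{2n-j}$, with $y_j^\flat\in y_j+\mathfrak{a}$, such that $F^\flat(\phi)=wF$.
\end{lemma}

\begin{proof}
The equation holds modulo $\mathfrak{a}$ with $v=0$ and $y_j^\flat=y_j$. Suppose that it holds modulo $\mathfrak{a}\mathfrak{m}^i$. Change $F^\flat$ and $v$ by $\dot F$ and $\dot v$, with coefficients in $\mathfrak{a}\mathfrak{m}^i$ and $\deg\dot F<h$. Let $c$ be the leading coefficient of $\delta$, so that $\delta_s\equiv ct^d$ and $N_s\equiv t^{\deg N}$ modulo $\mathfrak{m}$. Modulo $\mathfrak{a}\mathfrak{m}^{i+1}$, the expression $F^\flat(\phi)-wF$ changes by
$$\dot F+ct^{\kappa+1}F_0'\dot v-cd\,t^\kappa F_0\dot v=\dot F+ct^\kappa\Delta\dot v.$$
The quotient of $\mathcal{D}/\mathfrak{m}\mathcal{D}$ by $t^\kappa\Delta$ is $\kb[t]/(t^\kappa\Delta_S)$. Since $F_0$ is good, it is spanned by the polynomials of degree less than $h$. So we can solve the equation modulo $\mathfrak{a}\mathfrak{m}^{i+1}$. The corrections converge.
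\end{proof}

Let $\cR$ be the completed local ring at $(\alpha^0,0)$ of the affine cone \eqref{homogeneous}.

\begin{proposition}\label{product}
There is a complete noetherian local subring $\cR^\flat\subset\cR$, containing $s$ and elements $\alpha_1^\flat,\dots,\alpha_{4n}^\flat$, with the following properties.

a) For every $f\in\kb^m$ we have $\cR=\cR^\flat[[\eta_1,\dots,\eta_m]]$, a power series ring in the elements $\eta_j=\Lambda_j-f_js^j$.

b) In $\cR[t]/(N)$, each $st-\alpha_i$ is a unit multiple of $st-\alpha_i^\flat$.
\end{proposition}

\begin{proof}
a) Put $\mathcal{A}^\flat=\kb[[s,y_{m+1}^\flat,\dots,y_{2n}^\flat]]$, so that $\mathcal{A}=\mathcal{A}^\flat[[y_1,\dots,y_m]]$. Put $G=F-s^{2n-d}\delta_s$ and $G^\flat=F^\flat-s^{2n-d}\delta_s$. Then also $G^\flat(\phi)=wG$.

The ring $\cR$ is the finite local $\mathcal{A}$-algebra that classifies ordered factorizations of $F$ and $G$ into linear factors $t-\alpha_i$, with $\alpha_i$ lifting $\alpha_i^0$. Let $\cR^\flat$ be the corresponding $\mathcal{A}^\flat$-algebra for $F^\flat$ and $G^\flat$, with roots $\alpha_i^\flat$.

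Let $C$ be an artinian local $\mathcal{A}$-algebra with residue field $\kb$, and put $\mathcal{D}_C=\prod_{x\in S}C[[t-x]]$. If $F_1\in C[t]$ is a monic lift of $F_0$, then $C[t]/(F_1)=\mathcal{D}_C/(F_1)$. So two monic lifts of $F_0$ are equal as soon as they differ by a unit of $\mathcal{D}_C$. Moreover, $\phi$ permutes the lifts $\alpha\in C$ of each point of $S$, and $\phi(t)-\phi(\alpha)$ is a unit multiple of $t-\alpha$ in $\mathcal{D}_C$. Lemma \ref{normalform} now gives
$$F=\prod_{i\le2n}(t-\alpha_i)\iff F^\flat=\prod_{i\le2n}(t-\phi(\alpha_i)),$$
and similarly for $G$. Hence $\alpha_i^\flat=\phi(\alpha_i)$ defines an isomorphism
$$\cR\cong\cR^\flat\otimes_{\mathcal{A}^\flat}\mathcal{A}=\cR^\flat[[y_1,\dots,y_m]].$$
By \eqref{leading} we have $\eta_j\equiv y_j\pmod s$. As $s$ lies in the maximal ideal of $\cR^\flat$, we may replace the $y_j$ by the $\eta_j$.

b) If $\alpha_i^0\ne0$, both elements are units. If $\alpha_i^0=0$, then $\phi(t)-\alpha_i^\flat$ is a unit multiple of $t-\alpha_i$ in $\cR[[t]]$. Apply the homomorphism $\cR[[t]]\to\cR[t]/(N)$ given by $t\mapsto st$. It kills $N_s$, so by \eqref{phi} it sends $\phi(t)$ to $st$.
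\end{proof}

\section{The cohomology of the fibres}\label{cohomology}

The change of variable $\phi$ preserves the residues modulo $N$ only up to units. For this reason we first treat Dirichlet characters in place of the condition $\rho(\gamma)\in\Sigma$.

\subsection{Twisting by characters}

A \emph{character sheaf} on a connected commutative algebraic group $U$ is a lisse rank one sheaf $\chi$ whose pull-back under multiplication is $\chi\boxtimes\chi$. Examples are the tame lisse rank one sheaves on $\mathbb{G}_m$, and the sheaves attached by the Lang isogeny to characters of $U(k')$, for finite fields $k'$.

The group $(R^\times)^4$ has finitely many orbits on $R^4$. They are products of orbits $bR^\times\cong(\kb[t]/(N/b))^\times$, with $b$ a monic divisor of $N$. So each orbit is identified with a quotient group of $(R^\times)^4$. By an \emph{orbit sheaf} we mean a character sheaf on one orbit, extended by zero to $R^4$.

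\begin{proposition}\label{twisted}
If $\mathcal{F}$ is an orbit sheaf, then $R^i\Lambda_!\rho^*\mathcal{F}$ is constant for $i>h+\sigma+1$.
\end{proposition}

\begin{proof}
Let $\cL$ be the pull-back of $\mathcal{F}$ to $\cX$. By the trace map, $\rho^*\mathcal{F}$ is a direct summand of the direct image of $\cL$ on $\mathcal{V}$. So we may work with $\cL$ and $\Lambda:\cX\to\Aff^m$.

Let $j:\cX\to\overline{\cX}$ and $j_f:\cX_f\to\overline{\cX}_f$ be the inclusions. Put
$$\mathcal{C}=(Rj_*\cL)|_\partial,\qquad\mathcal{C}_f=(Rj_{f*}\cL)|_\partial.$$
The complex $\mathcal{C}$ does not depend on $f$.

\emph{Step 1: the base change map $\mathcal{C}\to\mathcal{C}_f$ is an isomorphism at good points.} We choose an integral model of $\cL$ and argue modulo each power of $\ell$. Direct images of such torsion sheaves commute with base change by regular morphisms of noetherian schemes. This follows from smooth base change \cite[XVI]{sga4} and Popescu's theorem \cite{popescu} that a regular ring homomorphism is a filtered limit of smooth ones.

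Use the notation of Proposition \ref{product}. By excellence, the morphisms
$$\Spec\cR\to\overline{\cX},\qquad\Spec\cR/(\eta)\to\overline{\cX}_f,\qquad\Spec\cR\to\Spec\cR^\flat$$
are regular. The three rings are strictly henselian. So the map on stalks is the restriction
\begin{equation}\label{stalk}
R\Gamma(\Spec\cR[1/s],\cL)\to R\Gamma(\Spec(\cR/(\eta))[1/s],\cL).
\end{equation}
On $\Spec\cR[1/s]$, the sheaf $\cL$ is the pull-back of $\mathcal{F}$ by the four residues $\prod(t-\alpha_i/s)\bmod N$. Define $\cL^\flat$ on $\Spec\cR^\flat[1/s]$ in the same way, using the $\alpha_i^\flat$. By Proposition \ref{product} b), the two maps to $R^4$ differ by an $\cR$-point of $(R^\times)^4$. The pull-back of a character sheaf by this point is lisse on $\Spec\cR$, hence constant. So $\cL$ is the pull-back of $\cL^\flat$.

It follows that $R\Gamma(\Spec\cR^\flat[1/s],\cL^\flat)$ maps isomorphically to the left side of \eqref{stalk}. It also maps isomorphically to the right side, since $\cR/(\eta)=\cR^\flat$. Hence \eqref{stalk} is an isomorphism.

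\emph{Step 2: the high cohomology comes from the boundary.} We claim that for $i>h+\sigma+1$ the maps
\begin{equation}\label{chain}
H_c^{i-1}(\partial\setminus\mathcal{B},\mathcal{C})\to H_c^{i-1}(\partial\setminus\mathcal{B},\mathcal{C}_f)\to H^{i-1}(\partial,\mathcal{C}_f)\to H^i_c(\cX_f,\cL)
\end{equation}
are isomorphisms. For the first map this is Step 1.

We use Artin's theorem \cite[XIV]{sga4}: for an affine morphism of varieties with source of dimension at most $h$, the $b$-th direct image of any sheaf has support of dimension at most $h-b$. Applied to $j_f$, it shows that $H^a(\mathcal{B},R^bj_{f*}\cL)$ vanishes unless
$$a\le2\min(\dim\mathcal{B},h-b)\le\dim\mathcal{B}+h-b.$$
By Lemma \ref{badlocus}, $H^r(\mathcal{B},\mathcal{C}_f)=0$ for $r>h+\sigma-1$. This settles the second map.

The third map is the connecting map of the triangle $j_{f!}\cL\to Rj_{f*}\cL\to\mathcal{C}_f$. It is an isomorphism because $\cX_f$ is affine, so that $H^r(\cX_f,\cL)=0$ for $r>h$.

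\emph{Step 3: varying $f$.} The $\overline{\cX}_f$ are the fibres of a closed subscheme of $\overline{\cX}\times\Aff^m$. This subscheme is the disjoint union of the open part $\cX$ and the closed part $\partial\times\Aff^m$. Pull $Rj_*\cL$ back to it. The connecting map for this decomposition gives a morphism from the constant complex $R\Gamma(\partial,\mathcal{C})$ on $\Aff^m$ to $R\Lambda_!\cL[1]$.

We obtain a morphism from the constant sheaf $H_c^{i-1}(\partial\setminus\mathcal{B},\mathcal{C})$ to $R^i\Lambda_!\cL$. By proper base change and naturality of connecting maps, its stalk at $f$ is the composite \eqref{chain}. So it is an isomorphism.
\end{proof}

\subsection{Removing the characters}

The next lemma replaces orthogonality of characters.

\begin{lemma}\label{inversion}
Let $U$ be a connected commutative affine algebraic group and $\mathcal{M}$ a bounded complex on $U$. Suppose that $H_c^i(U,\mathcal{M}\otimes\chi)=0$ for all $i>a$ and all character sheaves $\chi$. Then $\mathcal{M}\in D^{\le a}$.
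\end{lemma}

\begin{proof}
Let $U=\mathbb{G}_a$. The hypothesis for Artin--Schreier sheaves says that the Fourier transform of $\mathcal{M}$, taken without shift, is in $D^{\le a}$. So the double transform is in $D^{\le a+2}$. By Fourier inversion \cite{laumon} it is $\mathcal{M}[-2]$, up to a reflection and a Tate twist. Hence $\mathcal{M}\in D^{\le a}$.

Let $U=\mathbb{G}_m$. We use only tame $\chi$. A perverse sheaf on $U$ has compactly supported cohomology only in degrees $0$ and $1$, so the perverse spectral sequence degenerates. Let $\mathcal{N}$ be a perverse cohomology sheaf of $\mathcal{M}$ in a degree above $a$. Then $H_c^*(U,\mathcal{N}\otimes\chi)=0$ for all $\chi$.

By the Grothendieck--Ogg--Shafarevich formula, an irreducible perverse sheaf on $U$ has Euler characteristic at least $0$, with equality only if it is lisse and tame. In that case it is some $\chi[1]$. So if $\mathcal{N}\ne0$, it has a quotient $\chi[1]$. Then $H^1_c(U,\mathcal{N}\otimes\chi^{-1})$ surjects onto $H_c^2(U,\Ql)\ne0$, a contradiction. Thus $\mathcal{M}$ lies in perverse degrees at most $a$, and so in $D^{\le a}$.

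In general $U$ is the product of a torus and a unipotent group, and we use induction on $\dim U$. Choose a subgroup $U_1$ that is either a direct factor $\mathbb{G}_m$ or a copy of $\mathbb{G}_a$. Every character sheaf on $U_1$ used above extends to $U$. For $\mathbb{G}_a$ this holds because characters of $U_1(k')$ extend to $U(k')$. Let $\pi:U\to U/U_1$ be the quotient. By induction, $R\pi_!(\mathcal{M}\otimes\chi)\in D^{\le a}$ for every $\chi$ on $U$. Now apply the one-dimensional case to each fibre of $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geometric}]
Let $\mathcal{J}$ be the cone of the Gysin map from the constant sheaf on the diagonal of $\Aff^m\times\Aff^m$ to $\Ql(m)[2m]$. For a variety $Y$ and a complex $\mathcal{K}$ on $\Aff^m\times Y$, let $\Phi(\mathcal{K})$ be the integral transform of $\mathcal{K}$ along $\Aff^m$, with compact supports and kernel $\mathcal{J}$. If $Y$ is a point, there is a triangle
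$$\mathcal{K}\to R\Gamma_c(\Aff^m,\mathcal{K})(m)[2m]\to\Phi(\mathcal{K})$$
with constant middle term. It shows that $\Phi$ kills constant sheaves and preserves $D^{\le a}$. Hence, for complexes on $\Aff^m$:
\begin{itemize}
\item[(i)] if the cohomology sheaves of $\mathcal{K}$ are constant in degrees above $a$, then $\Phi(\mathcal{K})\in D^{\le a}$;
\item[(ii)] if $\Phi(\mathcal{K})\in D^{\le a}$, then they are constant in degrees above $a+1$.
\end{itemize}

Now take $Y=R^4$ and $\mathcal{K}=R(\Lambda,\rho)_!\Ql$. Let $\mathcal{M}_f$ be the restriction of $\Phi(\mathcal{K})$ to $\{f\}\times R^4$. By proper base change and the projection formula, for any sheaf $\mathcal{F}$ on $R^4$,
\begin{equation}\label{exchange}
\Phi(R\Lambda_!\rho^*\mathcal{F})_f=R\Gamma_c(R^4,\mathcal{M}_f\otimes\mathcal{F}).
\end{equation}
Put $a=\lfloor h+\sigma+1\rfloor$. For orbit sheaves, \eqref{exchange} lies in $D^{\le a}$ by Proposition \ref{twisted} and (i). Lemma \ref{inversion}, applied to each orbit, gives $\mathcal{M}_f\in D^{\le a}$.

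Finally let $\mathcal{F}$ be the constant sheaf on $\Sigma$. Since $\dim\Sigma\le4\deg N$, the complex \eqref{exchange} lies in $D^{\le a+8\deg N}$ for every $f$. The theorem follows from (ii).
\end{proof}

\section{The cocompact and cofinite cases}\label{proofs}

We return to the notation of section \ref{sectors}. Since Theorem \ref{geometric} is a statement over $\kb$, the two cases can be treated together.

\begin{proposition}\label{sectorcount}
Let $\xi$ be admissible, $n$ large, $m\ge0$ and $f\in k^m$. The number of $\gamma\in\Gamma\cap\mathcal{S}(n,\xi)$ for which $y=\varpi^ng_1^{-1}\gamma g_2$ satisfies
\begin{equation}\label{digits}
Q_0(y)/Q_0(\xi)\equiv1+f_1\varpi+\dots+f_m\varpi^m\pmod{\varpi^{m+1}}
\end{equation}
equals
$$q^{-m}\,\frac{\vol\mathcal{S}(n,\xi)}{\covol}+O\big((q^{n-m/2}+1)q^{2n\theta}\big).$$
The implied constant does not depend on $n$, $m$ or $f$.
\end{proposition}

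\begin{proof}
The count can only decrease when further coefficients are prescribed. So the case $m>2n$ follows from the case $m=2n$, and we assume $m\le2n$.

The group $\Gamma$ is a finite disjoint union of sets $(\beta+\mathfrak{n}\mathfrak{O})\cap\GG$. Fix one of them. The conditions $\gamma\in\beta+\mathfrak{n}\mathfrak{O}$ and $y\in\xi+\varpi M_2(\cO)$ define an affine space over $k$ of dimension at most $4n+O(1)$. Inside it, $\det\gamma=1$ defines a variety $V$ by $2n+O(1)$ quadratic equations. The coefficients in \eqref{digits} give a morphism $\Lambda:V\to\Aff^m$ whose components are quadratic. We must count the $k$-points of its fibres $V_f$.

\emph{Reduction to Theorem \ref{geometric}.} By Tsen's theorem there is a finite extension $k'/k$ with an isomorphism $\iota:\mathbf{B}\otimes_kk'\to M_2(k'(t))$. Enlarging $k'$, choose $c_l\in\GL_2(k')$ such that $c_l^{-1}C_lc_l$ is diagonal. Then $Q_0(y)$ is a constant multiple of $Q_1(c_1^{-1}yc_2)$, where $Q_1=\frac12(a_1a_2+a_3a_4)$.

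Since $\det\xi=0$ and $Q_0(\xi)\ne0$, no entry of $c_1^{-1}\xi c_2$ vanishes. After rescaling the columns of $c_1$ and $c_2$, all four entries equal $1$. Then $Q_0(y)/Q_0(\xi)=Q_1(c_1^{-1}yc_2)$.

By the Skolem--Noether theorem there are $h_1,h_2\in\GL_2(k'((\varpi)))$ with
$$c_1^{-1}g_1^{-1}\gamma g_2c_2=h_1\iota(\gamma)h_2\qquad(\gamma\in\mathbf{B}\otimes_kk').$$
As $k'(t)$ is dense in $k'((\varpi))$, we can write $h_1=u_1r_1$ and $h_2=r_2u_2$, with $r_l\in\GL_2(k'(t))$ and $u_l\equiv1\pmod\varpi$. Choose a monic polynomial $L$, of degree $e$, such that
$$\gamma\mapsto\gamma'=Lr_1\iota(\gamma)r_2$$
maps $\mathfrak{O}\otimes k'$ into $M_2(k'[t])$. Put $\delta=L^2\det(r_1r_2)$. Choose a monic $N$ such that the image of $\mathfrak{n}\mathfrak{O}\otimes k'$ contains $NM_2(k'[t])$. None of these choices depends on $n$, $m$ or $f$. We have
$$c_1^{-1}yc_2=(t^e/L)\,u_1(\varpi^{n+e}\gamma')u_2.$$

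Over $\kb$, the conditions that define $V$ now read as follows. The entries of $\gamma'$ are monic of degree $n+e$, the residue $\gamma'\bmod N$ lies in a fixed affine subspace $\Sigma$, and $\det\gamma'=\delta$. The map $\Lambda$ comes from the form
$$Q(\,\cdot\,)=Q_1\big((t^e/L)\,u_1(\,\cdot\,)u_2\big),$$
which satisfies \eqref{Qcondition}. By Theorem \ref{geometric}, $R^i\Lambda_!\Ql$ is geometrically constant for $i>2n-m+2n/p+c$, where $c$ does not depend on $n$ or $m$.

\emph{Counting points.} A geometrically constant sheaf on $\Aff^m_k$ comes from $\Spec k$, so Frobenius has the same trace on it at all $k$-points. In the Grothendieck--Lefschetz formula for $\#V_f(k)-\#V_{f'}(k)$, the degrees $i>2n-m+2n/p+c$ therefore cancel.

For the other degrees we use two bounds. By Deligne \cite{deligne}, the eigenvalues of Frobenius on $H_c^i$ have modulus at most $q^{i/2}$. By Katz \cite[Theorem 12]{katz}, a subscheme of $\Aff^a$ defined by $b$ equations of degree at most $2$ satisfies $\sum_i\dim H^i_c\le3\cdot4^{a+b}$. For $V_f$ we have $a+b\le8n+O(1)$. Hence
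$$\#V_f(k)-\#V_{f'}(k)\ll4^{8n}q^{n-m/2+n/p}=q^{n-m/2}q^{2n\theta}.$$
Average over $f'\in k^m$, sum over $\beta$, and apply Lemma \ref{wholesector}.
\end{proof}

If $g_1$ and $g_2$ are multiplied on the right by elements of $1+\varpi M_2(\cO)$, then the sectors do not change, and we may keep $r_1,r_2,L,\delta,N$. So the implied constant is locally uniform in $g_1$ and $g_2$. This gives the uniformity stated in the introduction.

Let $T=q^{m+1}$. By \eqref{PQ}, only $O(1)$ sectors meet the set $P(g)\in I(x,T)$. They satisfy $q^{2n}\asymp|x|$, and on each of them the condition takes the form \eqref{digits}. So Lemma \ref{volumes} a) and Proposition \ref{sectorcount} give, for large $|x|$,
\begin{equation}\label{omegacount}
\begin{split}
\#\{\gamma\in\Gamma\cap\Omega:P(\gamma)\in I(x,T)\}={}&\frac{\vol\{g\in\Omega:P(g)\in I(x,T)\}}{\covol}\\
&+O\big(((|x|/T)^{1/2}+1)|x|^\theta\big).
\end{split}
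\end{equation}

\begin{proposition}\label{orbits}
Let $J\in M_2(K_\infty)$ be nonzero, of trace zero, and commute with a hyperbolic element $\gamma_0\in\Gamma$. Let $Z,\mu,\tau$ belong to $\gamma_0$, and let $z\in\HH$. For large $|x|$, the number of $\Gamma$-conjugates $J'$ of $J$ with $\tr(J_zJ')\in I(x,T)$ is
$$\frac{\mu}{2\tau|\det J|^{1/2}\covol}\,\frac{|x|}T+O\big(((|x|/T)^{1/2}+1)|x|^\theta\big).$$
The main term is the volume of the corresponding subset of $\GG/Z$, divided by $\covol$.
\end{proposition}

\begin{proof}
Write $J=\lambda g_0\diag(1,-1)g_0^{-1}$, so that $|\lambda|=|\det J|^{1/2}$. The conjugates of $J$ correspond to $\Gamma/Z$. For $g\in\GG$ let $v_1,v_2$ be the columns of $g_z^{-1}gg_0$, and put $b(g)=\log_q(\|v_1\|/\|v_2\|)$.

Right multiplication by $g_0\diag(\zeta,\zeta^{-1})g_0^{-1}$ adds $2\deg\zeta$ to $b(g)$. So $Z$ acts on the values of $b$ through translation by $\mu\mathbb{Z}$, with kernel of order $\tau$. The set $0\le b(g)<\mu$ therefore covers $\GG/Z$ exactly $\tau$ times.

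For $0\le r<\mu$ take
$$J_1=J_z,\quad g_1=g_z,\quad J_2=J,\quad g_2=g_0\diag(1,t^r),\quad C_2=\diag(1,-1).$$
Then $n_1n_2=q^2-1$ and $\lambda_1\lambda_2=\lambda$. By \eqref{rankone}, a rank one matrix is admissible exactly when both its columns are nonzero. So, where $|P|>|\lambda|$, the set $\Omega$ coincides with the set $b(g)=r$. Apply \eqref{omegacount} and Lemma \ref{volumes} b). The parity condition holds for exactly $\mu/2$ values of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}]
Take $J=\gamma_0-\frac12\tr\gamma_0$, so that $|\det J|^{1/2}=|\tr\gamma_0|$. By \eqref{uclass}, an element $\gamma\in\cH$ satisfies $u(z,\gamma z)\in I(x,T)$ if and only if
$$\big(\tr(J_z\gamma)\big)^2\in I(x_1,T),\qquad x_1=-\nu\big(4x+4-(\tr\gamma_0)^2\big).$$
For large $|x|$, the element $x_1$ is a square exactly when $-\nu x$ is. Squaring is an isometry of $1+\varpi\cO$ onto itself. So the condition is impossible if $x_1$ is not a square, and otherwise it says that $\tr(J_z\gamma)\in I(\pm\sqrt{x_1},T)$. Apply Proposition \ref{orbits} to these two intervals.
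\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem1}]
Let $T_0$ be the largest power of $q$ not exceeding $X$. The set $[0,x]$ is the disjoint union of:
\begin{itemize}
\item a fixed bounded set;
\item $q-1$ intervals $I(x',q)$ for each large value of $\deg x'<\deg x$;
\item at most $q-1$ intervals $I(x',T)$ with $|x'|=|x|$, for each $T=q,q^2,\dots,T_0$;
\item a subset of $I(x,T_0)$.
\end{itemize}
By Theorem \ref{theorem2}, the errors for the intervals form geometric series with sum $O(X^{1/2+\theta})$. On the last set both $N$ and $M$ are $O(X^\theta)$, by positivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem3}]
Take $J_1=J_z$, $J_2=J_w$, $g_1=g_z$ and $g_2=g_w$. Then $\lambda_1=\lambda_2=1$ and $n_1=n_2=q+1$. By \eqref{rankone} every rank one matrix is admissible, so $\Omega$ contains all $g$ with $|P(g)|>1$. By \eqref{upoints} we have $P(g)=\nu(4u(z,gw)+2)$. The first statement follows from \eqref{omegacount} and Lemma \ref{volumes} b). The second follows from the decomposition of $[0,x]$ in the previous proof.
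\end{proof}

\section{Arithmetic applications}\label{applications}

In this section $\Gamma=\SL_2(A)$. From the description of the quotient of the tree in \cite[Ch.~II]{serre},
$$\covol=\frac1{q(q^2-1)}+\sum_{j\ge1}\frac1{(q-1)q^{2j+1}}=\frac1{(q-1)(q^2-1)}.$$
The analogue of the number of representations as a sum of two squares is
$$r(f)=\#\{(a,b)\in A^2:a^2-\nu b^2=f\}.$$

\subsection{Quadratic forms}

Let $D\in A$ be a square in $K_\infty$ but not in $A$. To the indefinite form $aU^2+2bUV+cV^2$ with $b^2-ac=D$ attach the matrix $J=\left(\begin{smallmatrix}b&c\\-a&-b\end{smallmatrix}\right)$. Equivalence of forms corresponds to conjugation by $\Gamma$. By Artin's theory \cite{artin} there are finitely many classes, and each form has a hyperbolic automorph. The only automorphs of finite order are $\pm1$. Let $\mu_1,\dots,\mu_s$ be the lengths of the closed geodesics of the classes, and put
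$$C(D)=\frac{(q-1)(q^2-1)}{4|D|^{1/2}}\,(\mu_1+\dots+\mu_s).$$

\begin{proposition}\label{forms}
Let $f_0\in A$ have large degree and let $1\le h\le\deg f_0$.

a) For every $z\in\HH$, the number of $(a,b,c)\in A^3$ with $b^2-ac=D$ and
$$\deg\Big(\frac{az\bar z+b(z+\bar z)+c}{\Im z}-f_0\Big)<h$$
is $C(D)q^{h-1}+O(q^{h/2}|f_0|^\theta)$.

b) We have
$$\sum_{\deg(f-f_0)<h}r(f^2-\nu D)=C(D)q^{h-1}+O(q^{h/2}|f_0|^\theta).$$
The implied constants depend on $q$, $D$ and, in a), on $z$.
\end{proposition}

\begin{proof}
The quotient in a) equals $\tr(J_zJ)$. Apply Proposition \ref{orbits} to each class, with $x=f_0$ and $|x|/T=q^{h-1}$. For b) take $z=\omega$, so that $\tr(J_zJ)=c-\nu a$. With $2f=c-\nu a$ and $2v=c+\nu a$, the equation $b^2-ac=D$ becomes $v^2-\nu b^2=f^2-\nu D$.
\end{proof}

\subsection{Hecke operators}

Let $\delta\in A$ be nonzero. The matrices over $A$ of determinant $\delta$ form $\sigma_1(\delta)$ cosets $\Gamma\beta$, where $\sigma_1(\delta)$ is the sum of $|e|$ over the monic divisors $e$ of $\delta$. Applying Theorem \ref{theorem3} at the points $\beta\omega$ gives a shifted convolution sum in short intervals. For related sums over all monic polynomials of given degree see \cite{abr,flms}.

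\begin{proposition}\label{hecke}
Let $f_0\in A$ have large even degree and let $\deg\delta<h\le\deg f_0$. Then
$$\sum_{\deg(f-f_0)<h}r(f)r(f+\delta)=(q+1)(q^2-1)\frac{\sigma_1(\delta)}{|\delta|}\,q^{h-1}+O(q^{h/2}|f_0|^\theta),$$
where the implied constant depends on $q$ and $\delta$.
\end{proposition}

\begin{proof}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $\delta$ put $f=\delta\,u(\omega,\gamma\omega)$. Then
$$-4\nu f=(b-\nu c)^2-\nu(a-d)^2,\qquad-4\nu(f+\delta)=(b+\nu c)^2-\nu(a+d)^2.$$
Every element of $k^\times$ is a norm from $k(\omega)$. So exactly $r(f)r(f+\delta)$ matrices give the value $f$, and the sum equals
$$\sum_\beta H(I(f_0/\delta,T);\omega,\beta\omega),\qquad T=|f_0|q^{1-h}.$$
Since $\deg\Im(\beta\omega)\equiv\deg\delta\pmod2$, the parity condition of Theorem \ref{theorem3} holds for every $\beta$.
\end{proof}

\end{document}
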